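\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}

\title[Normal coordinates and natural quantizations]{Normal coordinates and
natural and projectively equivariant quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\cc}{\mathcal{C}^{\omega}}
\newcommand{\Qa}{Q_{\mathit{Aff}}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mathonet and Radoux on natural and
projectively equivariant quantizations for differential operators between
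tensor fields. It covers all non-critical pairs of representations and
establishes their formula itself. The commutator computations of the original
proof are replaced by a change of projective normal coordinates and by the
Cayley--Hamilton theorem for a Casimir operator. Moreover, normal coordinates
show that a natural quantization exists as soon as an
$sl(m+1,\R)$-equivariant one exists over $\R^m$, even in critical situations.
\end{abstract}

\maketitle

\section{Introduction}

A quantization assigns to every symbol, in a linear way, a differential operator
having this principal symbol. No such assignment commutes with all
diffeomorphisms, but P.~Lecomte and V.~Ovsienko \cite{LO} found one over $\R^m$
that commutes with the projective algebra $sl(m+1,\R)$. Casimir operators were
brought into the subject by C.~Duval, P.~Lecomte and V.~Ovsienko \cite{DLO},
whose method was extended in \cite{BM}.

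In \cite{Lec}, P.~Lecomte asked for a curved version, namely a quantization
built naturally from a torsion-free connection and depending only on its
projective class. For densities, M.~Bordemann \cite{Bor} constructed one with
Thomas--Whitehead connections, and P.~Mathonet and F.~Radoux \cite{MR0} with
Cartan connections.

S.~Hansoul \cite{Han} treated arbitrary tensor fields. She lifted symbols to the
Thomas--Whitehead manifold by means of branching rules and of a Casimir operator
on the Cartan bundle. In \cite{MR}, Mathonet and Radoux gave a formula on the
Cartan bundle and proved that it defines a natural and projectively equivariant
quantization whenever the pair of tensor types is not critical. This is the
theorem that we prove here (Theorem \ref{main}). Their proof, reworked for
conformal geometry in \cite{MR2}, computes a cocycle $\gamma$ explicitly and
then establishes a chain of commutation relations between $\gamma$, the Casimir
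operators and the iterated invariant derivatives.

Later, A.~\v{C}ap and V.~Sou\v{c}ek \cite{CSo} defined Casimir operators on all
parabolic geometries and obtained splitting operators as polynomials in them.
A.~\v{C}ap and J.~\v{S}ilhan \cite{CSi} deduced quantizations for all
AHS-structures. They lift symbols to an auxiliary bundle made from symmetric
powers of the adjoint tractor bundle, and they control the iterated fundamental
derivatives by an induction on its filtration. Their formula and their critical
weights are defined through this auxiliary bundle.

In this paper, we take the Casimir operator on the Cartan bundle from
\cite{Han,CSo}, and the idea of applying a polynomial in it from \cite{CSo,CSi}.
We combine them with a classical fact, which goes back to O.~Veblen and
J.~M.~Thomas \cite{VT}: projective normal coordinates with the same centre
differ by linear fractional transformations (see \cite{CGH} for a modern
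construction of such coordinates). Our point is that, because of this fact, the
differential operators themselves are the sections of a bundle associated to the
Cartan bundle. The operator that \cite{MR} defines by analogy with the flat case
is the true Casimir operator of this bundle, so its invariance is automatic.
Hence we need no formula for $\gamma$, none of the above commutation relations,
no flat existence theorem and no auxiliary bundle or manifold. The argument is
specific to projective geometry, unlike those of \cite{MR2,CSi}.

Sections \ref{setting} and \ref{flat} contain the definitions required to state
the theorem. The proof consists of Lemma \ref{normal} and Propositions
\ref{oper}, \ref{casimir} and \ref{hat}. Besides elementary representation
theory, the only result that we quote is the existence of the normal Cartan
connection, which enters the statement. Section \ref{critical} is a complement
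and is not used in the proof.

\section{Problem setting}\label{setting}

\subsection{Tensor fields and symbols}\label{tens}
Let $M$ be a manifold of dimension $m\geq 2$, with frame bundle $P^1M$. A tensor
field of type $(V,\rho)$ is a $GL(m,\R)$-equivariant function $P^1M\to V$. We
fix two representations $(V_1,\rho_1)$ and $(V_2,\rho_2)$, each of the form
\[A\mapsto|\det A|^{\lambda}(\det A)^z\rho_D(A),\]
where $\lambda\in\R$, $z\in\Z$ and $\rho_D$ is given by a Young diagram. We
consider linear differential operators from fields of type $V_1$ to fields of
type $V_2$. Their principal symbols of degree $k$ are the fields of type
\[S^k=S^k\R^m\otimes V_1^*\otimes V_2 .\]
We write $\rho$ for the representation of $GL(m,\R)$ on $S=\bigoplus_kS^k$. All
functions with values in $S$ will be smooth and of bounded degree.

For $t>0$, the matrix $t\,\Id$ acts on $S^k$ by $t^{k+w}$, where $w$ does not
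depend on $k$. We also choose a decomposition $S^k=\bigoplus_sI_{k,s}$ into
irreducible subspaces. Up to a character, $S^k$ lies in a tensor power of
$\R^m$. So it makes no difference whether we decompose under $GL(m,\R)$ or under
$sl(m,\R)$, and the $I_{k,s}$ are absolutely irreducible.

\subsection{Natural and equivariant quantizations}
A \emph{quantization} is a linear map from symbols to differential operators
that sends each symbol $T$ of degree $k$ to an operator of order at most $k$
with principal symbol $T$. By induction on the order, such a map is bijective.

Suppose that a quantization $Q_M(\nabla,\cdot)$ is given for every $M$ and every
torsion-free connection $\nabla$ on $M$. This family is \emph{natural} if
\[Q_M(\phi^*\nabla,\phi^*T)=\phi^*\bigl(Q_{M'}(\nabla,T)\bigr)\]
for all local diffeomorphisms $\phi:M\to M'$. It is \emph{projectively
equivariant} if it depends only on the projective class of $\nabla$, that is, on
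its unparametrized geodesics.

\section{The flat case}\label{flat}

\subsection{The projective group}
The group $G=PGL(m+1,\R)$ acts locally on $\R^m\subset\R P^m$. Its Lie algebra
is
\[\g=\g_{-1}\oplus\g_0\oplus\g_1=\R^m\oplus gl(m,\R)\oplus\R^{m*},\]
and $\exp x$ is the translation by $x\in\g_{-1}$. The stabilizer $H$ of the
origin has Lie algebra $\h=\g_0\oplus\g_1$ and consists of the elements
\begin{equation}\label{H}
h=\begin{bmatrix}A&0\\ \xi&1\end{bmatrix},\qquad h\cdot x=\frac{Ax}{1+\xi(x)}.
\end{equation}
Thus $H=G_0\exp\g_1$, where $G_0=GL(m,\R)$. Every representation $(V,\rho)$ of
$G_0$ is extended to $H$ through the homomorphism $\pi(h)=D_0h=A$.

Tensor fields on $\R^m$ are functions $\varphi:\R^m\to V$. Their pull-backs by
$g\in G$ and their Lie derivatives along $a\in\g$ are
\[(g^*\varphi)(x)=\rho(D_xg)^{-1}\varphi(g\cdot x),\qquad
L_a\varphi=\frac{d}{dt}\Big|_{t=0}\exp(-ta)^*\varphi .\]

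\subsection{The representation $\tau$ and the map $\gamma$}
Let $\varphi$ be a germ at $0$ of a field of type $V_1$. The pairing
\[\langle y^k\otimes B,\varphi\rangle=B\,\frac{d^k}{dt^k}\Big|_{t=0}\varphi(ty),
\qquad y\in\R^m,\quad B\in V_1^*\otimes V_2,\]
identifies $S^0\oplus\dots\oplus S^k$ with the space of linear maps from
$k$-jets of such germs to $V_2$. As $H$ acts on these jets, we obtain a
representation $\tau$ of $H$ on $S$ by setting
\begin{equation}\label{tau}
\langle\tau(h)v,\varphi\rangle=\rho_2(h)\langle v,h^*\varphi\rangle .
\end{equation}
It coincides with $\rho$ on $G_0$. For $\xi\in\g_1$ we put
$\gamma(\xi)=\tau_*(\xi)$. Since $\tau$ is a representation,
\begin{equation}\label{conj}
\rho(g)\gamma(\xi)\rho(g)^{-1}=\gamma(\xi g^{-1}),\qquad g\in G_0 .
\end{equation}
The case $g=t\,\Id$ shows that $\gamma(\xi)S^k\subset S^{k-1}$.

\subsection{The Casimir operator}
Choose bases $(e_i)$ of $\g_{-1}$ and $(a_j)$ of $\g_0$. Let $(\epsilon^i)$ and
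$(a_j^*)$ be the bases of $\g_1$ and $\g_0$ dual to them for the Killing form of
$\g$. The endomorphism
\[C=\sum_i\rho_*([e_i,\epsilon^i])+\sum_j\rho_*(a_j)\rho_*(a_j^*)\]
of $S$ preserves every $G_0$-stable subspace. It commutes with $G_0$ because the
Killing form is invariant. Hence it acts on $I_{k,s}$ by a scalar
$\alpha_{k,s}$.

\begin{rem}\label{same}
Let us check that $\gamma$ and $C$, acting pointwise on symbols over $\R^m$, are
the operators so named in \cite{MR}. Let $\Qa$ be the affine quantization map,
$(\Qa(T)\varphi)(x)=\langle T(x),\varphi(x+\cdot)\rangle$, and let
$\mathcal{L}_aT=\Qa^{-1}[L_a,\Qa(T)]$. The operators of \cite{MR} are
$\mathcal{L}_\xi-L_\xi$ and the Casimir operator of $L$, which is
\[\sum_i\bigl(2L_{\epsilon^i}L_{e_i}+L_{[e_i,\epsilon^i]}\bigr)
+\sum_jL_{a_j}L_{a_j^*}.\]
Both commute with translations. For the first one, this is because a translation
changes $\xi$ by an element of the affine algebra $\g_{-1}\oplus\g_0$, on which
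$\mathcal{L}=L$. So it suffices to compare values at the origin. There the
definitions of $L$ and $\tau$ give
\begin{equation}\label{origin}
(L_bT)(0)=\rho_*(b)T(0),\qquad(\mathcal{L}_bT)(0)=\tau_*(b)T(0),\qquad b\in\h,
\end{equation}
and both claims follow since $\rho_*(\g_1)=0$.
\end{rem}

\subsection{Tree-like subspaces and critical situations}
For $I=I_{k,s}$, let $\tree^0(I)=I$, let $\tree^{l+1}(I)$ be the span of
$\gamma(\g_1)\tree^l(I)$, and put
\[\tree^+(I)=\bigoplus_{l\geq1}\tree^l(I).\]
By (\ref{conj}), $\tree^l(I)$ is a $G_0$-stable subspace of $S^{k-l}$. From
$\tau(g\exp\xi)=\rho(g)e^{\gamma(\xi)}$ we get
\begin{equation}\label{lower}
\tau(h)v-\rho(h)v\in\tree^+(I),\qquad v\in I,\quad h\in H .
\end{equation}

\begin{defi}[\cite{MR}]
The pair $(V_1,V_2)$ is \emph{critical} if some $\alpha_{k,s}$ is an eigenvalue
of $C$ on the corresponding space $\tree^+(I_{k,s})$.
\end{defi}

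\section{Tools of the curved case}

\subsection{The normal Cartan connection}\label{cartan}
We use the following theorem of \'E.~Cartan \cite{Car}, in the form given in
\cite[pp.~135 and 147]{Kob}. A projective class of torsion-free connections on
$M$ determines a principal $H$-bundle $P\to M$, a bundle map $p:P\to P^1M$ with
$p(uh)=p(u)\pi(h)$, and a $\g$-valued one-form $\omega$ on $P$, such that
\begin{itemize}
\item each $\omega_u:T_uP\to\g$ is bijective, and the $\g_{-1}$-component of
$\omega$ is the pull-back of the canonical form of $P^1M$;
\item $R_h^*\omega=\Ad(h^{-1})\omega$ for $h\in H$, and $\omega^{-1}(b)$ is the
fundamental vector field of $b$ for $b\in\h$.
\end{itemize}
The construction is natural: a local diffeomorphism that preserves the
projective classes lifts to a morphism of principal bundles compatible with $p$
and $\omega$.

A function $F:P\to S$ is \emph{$\tau$-equivariant} if $F(uh)=\tau(h)^{-1}F(u)$
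for all $h\in H$, and similarly for other representations of $H$. The map $p^*$
is a bijection from tensor fields of type $(V,\rho)$ onto $\rho$-equivariant
functions $P\to V$.

For $a\in\g$, we write $\partial_a$ for the derivative along $\omega^{-1}(a)$.
The equivariance of $\omega$, and its derivative with respect to $h$, read
\begin{equation}\label{Ad}
\partial_a\circ R_h^*=R_h^*\circ\partial_{\Ad(h^{-1})a},\qquad
[\partial_b,\partial_a]=\partial_{[b,a]},\qquad h\in H,\quad b\in\h .
\end{equation}

\subsection{Normal coordinates}
For $u\in P$ and small $x\in\g_{-1}$, let $\exp_u(x)$ be the point reached at
time $1$ by the integral curve of $\omega^{-1}(x)$ that starts at $u$. To a
function $f$ on $P$ we associate the germ $f_u=f\circ\exp_u$ at $0\in\R^m$.

The next lemma is the classical transformation law of normal coordinates,
together with that of the accompanying frames. It holds because $H$ permutes the
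lines through the origin.

\begin{lem}\label{normal}
If $f:P\to V$ is $\rho$-equivariant, then $f_{uh}=h^*f_u$ for all $u\in P$ and
$h\in H$.
\end{lem}

\begin{proof}
Write $h$ as in (\ref{H}) and fix a small $x$. For $t\in[0,1]$ we have
$h\cdot(tx)=\theta(t)Ax$, where $\theta(t)=t/(1+t\xi(x))$. The element
\[c(t)=\exp(-\theta(t)Ax)\,h\,\exp(tx)\]
fixes the origin, so it lies in $H$. Moreover $c(0)=h$ and $\pi(c(1))=D_xh$.
Compare the curves
\[\exp_u(\theta(t)Ax)\,c(t)\ \text{ in }P,\qquad
\exp(\theta(t)Ax)\,c(t)\ \text{ in }G .\]
Their velocities, measured by $\omega$ and by the left Maurer--Cartan form
respectively, are both equal to $\Ad(c^{-1})(\theta'Ax)+c^{-1}c'$. The second
curve is $h\exp(tx)$, so this common value is $x$. The first curve is therefore
the integral curve of $\omega^{-1}(x)$ that starts at $uh$. At $t=1$ we obtain
$\exp_{uh}(x)=\exp_u(h\cdot x)\,c(1)$, whence
$f_{uh}(x)=\rho(D_xh)^{-1}f_u(h\cdot x)$.
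\end{proof}

\subsection{The curved affine quantization map}
For $F:P\to S$ and $f:P\to V_1$, we set
\[\bigl(Q_\omega(F)f\bigr)(u)=\langle F(u),f_u\rangle .\]
Since $\frac{d^k}{dt^k}\big|_{t=0}f_u(ty)=(\partial_y^kf)(u)$, the derivatives
of $f_u$ at $0$ are the symmetrized invariant derivatives
$(\nabla^\omega)^kf(u)$. So $Q_\omega$ is the map used in \cite{MR}.

\begin{prop}\label{oper}
Let $T$ be a symbol of degree $k$ on $M$. If $F:P\to S$ is $\tau$-equivariant
and $F-p^*T$ has degree less than $k$, then
$(p^*)^{-1}\circ Q_\omega(F)\circ p^*$ is a well-defined differential operator
of order at most $k$ on $M$, with principal symbol $T$.
\end{prop}

\begin{proof}
Let $f$ be the lift to $P$ of a field of type $V_1$. By Lemma \ref{normal} and
(\ref{tau}),
\[\langle F(uh),f_{uh}\rangle=\langle\tau(h)^{-1}F(u),h^*f_u\rangle
=\rho_2(h)^{-1}\langle F(u),f_u\rangle .\]
So the smooth function $Q_\omega(F)f$ is the lift of a field of type $V_2$.

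The projection of $\exp_u$ to $M$ has differential $p(u)$ at $0$, hence is a
local chart. The germ $f_u$ expresses the given field in this chart and in the
moving frame $p\circ\exp_u$. Now $\langle F(u),f_u\rangle$ involves the
derivatives of $f_u$ at $0$ up to order $k$, and those of order $k$ are
contracted with $T(p(u))$. This gives the order and the principal symbol.
\end{proof}

\subsection{The curved Casimir operator}
As in \cite{MR}, we define on $C^\infty(P,S)$
\[N^\omega=-2\sum_i\gamma(\epsilon^i)\partial_{e_i},\qquad\cc=C+N^\omega .\]
The following proof identifies $\cc$ with the curved Casimir operator of
\cite{CSo} for the representation $\tau$.

\begin{prop}\label{casimir}
If $F$ is $\tau$-equivariant, then so is $\cc F$.
\end{prop}

\begin{proof}
Consider the scalar operator
\begin{align*}
\Delta&=\sum_i\bigl(\partial_{e_i}\partial_{\epsilon^i}
+\partial_{\epsilon^i}\partial_{e_i}\bigr)+\sum_j\partial_{a_j^*}\partial_{a_j}\\
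&=\sum_i\bigl(2\partial_{e_i}\partial_{\epsilon^i}
-\partial_{[e_i,\epsilon^i]}\bigr)+\sum_j\partial_{a_j^*}\partial_{a_j},
\end{align*}
where the equality comes from (\ref{Ad}). The first line is a sum over
Killing-dual bases of $\g$. By (\ref{Ad}) and the invariance of the Killing
form, $\Delta$ commutes with every $R_h^*$, so $\Delta F$ is $\tau$-equivariant.
On the other hand, $\partial_bF=-\tau_*(b)F$ for $b\in\h$. Inserting this in the
second line gives $\Delta F=N^\omega F+CF$.
\end{proof}

\section{Construction of the quantization}

From now on to the end of this section, the pair $(V_1,V_2)$ is not critical.
Fix $I=I_{k,s}$ and $\alpha=\alpha_{k,s}$, and let $\chi$ be the characteristic
polynomial of $C$ on $\tree^+(I)$ (with $\chi=1$ if this space is zero). The
hypothesis says that $\chi(\alpha)\neq0$.

\begin{prop}\label{hat}
For every $T\in C^\infty(P,I)$, there is exactly one function $\hat T$ such that
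$\hat T-T$ has values in $\tree^+(I)$ and $\cc\hat T=\alpha\hat T$, namely
\begin{equation}\label{closed}
\hat T=\chi(\alpha)^{-1}\chi(\cc)\,T .
\end{equation}
If $T$ is $\rho$-equivariant, then $\hat T$ is $\tau$-equivariant.
\end{prop}

\begin{proof}
Let $\F^l$ be the space of functions with values in
$\bigoplus_{j\geq l}\tree^j(I)$, and let $\chi_l$ be the characteristic
polynomial of $C$ on $\tree^l(I)$. Since $N^\omega\F^l\subset\F^{l+1}$, the
operator $\cc$ acts on $\F^l/\F^{l+1}$ as $C$ does. The Cayley--Hamilton theorem
gives $\chi_l(\cc)\F^l\subset\F^{l+1}$. As $\chi=\chi_1\cdots\chi_k$ and
$\F^{k+1}=0$, we get
\begin{equation}\label{kill}
\chi(\cc)\,\F^1=0 .
\end{equation}

We have $(\cc-\alpha)T=N^\omega T\in\F^1$. Hence the function (\ref{closed}) is
congruent to $T$ modulo $\F^1$, and by (\ref{kill}) it is annihilated by
$\cc-\alpha$. Conversely, any solution satisfies
$\chi(\alpha)\hat T=\chi(\cc)\hat T=\chi(\cc)T$, again by (\ref{kill}).

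Let now $T$ be $\rho$-equivariant. The last assertion is local on $M$, so we may
assume that $P$ has a section $u_0$. Let $F$ be the $\tau$-equivariant function
that agrees with $T$ along $u_0$, that is,
$F(u_0(y)h)=\tau(h)^{-1}T(u_0(y))$. By (\ref{lower}), $F-T\in\F^1$. Therefore
$\hat T=\chi(\alpha)^{-1}\chi(\cc)F$, which is $\tau$-equivariant by
Proposition \ref{casimir}.
\end{proof}

Let $Q$ be the linear operator on $C^\infty(P,S)$ that is equal to
$T\mapsto\hat T$ on each $C^\infty(P,I_{k,s})$. The two conditions that
characterize $\hat T$ are those of \cite{MR}, so this is the map $Q$ of that
paper. We can now prove its main theorem.

\begin{thm}[Mathonet--Radoux]\label{main}
For every non-critical pair $(V_1,V_2)$, the operators
\[Q_M(\nabla,T)(f)=(p^*)^{-1}\bigl[Q_\omega(Q(p^*T))(p^*f)\bigr]\]
are well defined and form a natural and projectively equivariant quantization.
\end{thm}

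\begin{proof}
Let $T$ be a symbol of degree $k$. The components of $p^*T$ in the spaces
$I_{k,s}$ are $\rho$-equivariant. By Proposition \ref{hat}, $Q(p^*T)$ is
$\tau$-equivariant and differs from $p^*T$ by terms of degree less than $k$. By
Proposition \ref{oper}, the linear map $Q_M(\nabla,\cdot)$ is a quantization.

The formula is built from $p$, the derivatives $\partial_a$ and linear maps that
do not depend on $M$. Since $(P,p,\omega)$ depends naturally on the projective
class of $\nabla$ and on nothing else (Section \ref{cartan}), the quantization
is natural and projectively equivariant.
\end{proof}

\section{Critical situations}\label{critical}

A quantization $Q_0$ over $\R^m$ is \emph{$sl(m+1,\R)$-equivariant} if
$Q_0(L_aT)=[L_a,Q_0(T)]$ for all $a\in\g$. It is known that every natural and
projectively equivariant quantization yields one, by taking the flat connection
(see \cite{MR}). The converse was proved for densities in \cite{MR0}. Lemma
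\ref{normal} gives it in general, a statement that we have not found in the
literature.

\begin{thm}
Let $(V_1,V_2)$ be any pair, critical or not. If there is an
$sl(m+1,\R)$-equivariant quantization $Q_0$ over $\R^m$, then there is a natural
and projectively equivariant quantization.
\end{thm}

\begin{proof}
Fix $k$. For $T\in C^\infty(\R^m,S^k)$, put $\beta(T)=(\Qa^{-1}Q_0T)(0)$, and
let $\beta_l(T)\in S^l$, $0\leq l\leq k$, be its components. Then
$\beta_k(T)=T(0)$, and (\ref{origin}) gives
\begin{equation}\label{beta}
\beta(L_bT)=\tau_*(b)\beta(T),\qquad b\in\h .
\end{equation}

We first show, by a homogeneity argument in the spirit of \cite{LO}, that
$\beta(T)$ depends only on the $k$-jet of $T$ at $0$. Let
$E=\sum_ix^i\partial/\partial x^i$. For $b=\Id\in\g_0$, relation (\ref{beta})
says that $\beta_l$ vanishes on the image of $E-(k-l)$. If the $k$-jet of $T$ at
$0$ is zero, then $T$ lies in this image: the function
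$U(x)=\int_0^1t^{l-k-1}T(tx)\,dt$ is smooth and $EU-(k-l)U=T$.

Thus $\beta$ is a linear map between finite-dimensional representations of $H$.
By (\ref{beta}), we have $\beta=\tau(h)\circ\beta\circ h^*$ for $h$ in the
identity component of $H$, which has index two. Replace $\beta$ by
$\frac12(\beta+\tau(r)\circ\beta\circ r^*)$, where $r\in G_0$ is a reflection.
The relation then holds for all $h\in H$, and we still have $\beta_k(T)=T(0)$.

Given a symbol $T$ of degree $k$ on $M$, set $F(u)=\beta((p^*T)_u)$. This
function is smooth, it is $\tau$-equivariant by Lemma \ref{normal}, and its
component of degree $k$ is $p^*T$. Proposition \ref{oper} turns $T\mapsto F$
into a quantization, which is natural and projectively equivariant for the same
reason as in Theorem \ref{main}.
\end{proof}

\end{document}
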